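\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Deciding Hamiltonicity without Separating Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Whitney, every maximal planar graph without separating triangles is Hamiltonian. This fails as soon as a single face is allowed to be larger than a triangle. For such near-triangulations, Dillencourt gave a sufficient condition in 1990, and the Three Edge Lemma for Tutte cycles later extended it beyond triangulated graphs. Both results stop at three constraints on the outer face. To our knowledge, the complexity of the general case has remained open, as the known hardness proofs for planar graphs need small separators all over the interior.

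We show that deciding Hamiltonicity is NP-complete for near-triangulations without separating triangles. We deduce that it is NP-complete to decide whether a 4-connected plane graph has a Hamiltonian cycle through given edges of \emph{one} face, both when these edges form a path and when they form a matching. Our reduction lets the constraints of the outer face propagate inwards along a moving cycle, whose vertices provide connectivity but can no longer be used.
\end{abstract}

\section{Introduction}
Whether Hamiltonian cycles in planar graphs are easy or hard to find depends on small separators. The problem is NP-complete for 3-connected cubic planar graphs~\cite{GJT}, for maximal planar graphs~\cite{Wigderson} and for Delaunay triangulations~\cite{Dillencourt96}. On the other hand, Whitney~\cite{Whitney} showed that maximal planar graphs without separating triangles are Hamiltonian, and Tutte~\cite{Tutte} showed the same for all 4-connected planar graphs. In these two classes, a Hamiltonian cycle can be found in linear time~\cite{AKS,CN}.

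Between the two extremes lie the plane graphs whose small separators are confined to the outer face. A \emph{near-triangulation} is a 2-connected plane graph whose inner faces are triangles. It is an \emph{NST-triangulation} (``no separating triangle'') if each of its triangles bounds a face. Such graphs need not be Hamiltonian, because the outer cycle may have chords. Dillencourt proved that few chords do no harm.

\begin{theorem}[Dillencourt~\cite{Dillencourt90}]\label{thm:Dillencourt}
Let $G$ be an NST-triangulation and let $B$ consist of its outer cycle and all chords of this cycle. If every inner face of $B$ is incident to at most three chords, $G$ has a Hamiltonian cycle, and one can be found in linear time.
\end{theorem}

For the part of $G$ on one side of a chord, the other side acts as a prescribed edge of the outer face. The number three thus returns in the Three Edge Lemma, which we state for 4-connected graphs (see~\cite{WY} for a quantitative version).

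\begin{theorem}[Thomas and Yu~\cite{TY}, Sanders~\cite{Sanders}]\label{thm:three}
In a 4-connected plane graph, any three edges of the outer face that do not form a triangle lie on a common Hamiltonian cycle.
\end{theorem}

For pieces of lattices, the boundary causes no computational difficulty however complicated it is. Umans and Lenhart~\cite{UL} decide Hamiltonicity of square grid graphs without holes in polynomial time. The 2-connected triangular grid graphs without holes, which are NST-triangulations, are Hamiltonian with a single exception~\cite{Arkin}.

This raises the question whether Hamiltonicity of all NST-triangulations can be decided efficiently, and whether one can at least test for a Hamiltonian cycle through many edges of a face. As far as we know, neither question has been answered since~\cite{Dillencourt90,TY,Sanders}. The reductions mentioned above do not apply, as their gadgets are attached along separators of size at most three in the interior of the graph.

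\paragraph{Our Results.}
We answer both questions in the negative, unless $\mathrm{P}=\mathrm{NP}$. Our main result is the following.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether an NST-triangulation is Hamiltonian.
\end{theorem}

Second, we show that Theorem~\ref{thm:three} has no efficient counterpart for an unbounded number of edges, no matter whether these are consecutive or pairwise disjoint.

\begin{theorem}\label{thm:edges}
Given a 4-connected plane graph and a set $M$ of its edges, it is NP-complete to decide whether some Hamiltonian cycle contains $M$. This holds under each of the following restrictions.
\begin{itemize}
\item[(a)] $M$ is the edge set of a path on the outer face.
\item[(b)] $M$ is a matching on the outer face.
\item[(c)] The graph is maximal planar and $M$ is the edge set of a path.
\end{itemize}
\end{theorem}

The number of prescribed edges grows with the input in our reduction. We do not determine the complexity for a fixed number $k\geq 4$ of edges. Section~\ref{sec:reduction} proves Theorem~\ref{thm:main} and Section~\ref{sec:edges} derives Theorem~\ref{thm:edges}.

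\paragraph{Our Techniques.}
We reduce from the problem of finding an A-trail, whose hardness is due to Bent and Manber~\cite{BM} and Andersen and Fleischner~\cite{AF}. We also use two standard tools: the equality case of the toughness condition~\cite{Chvatal}, which disables all edges inside a vertex set $S$, and the sweep of a plane graph along an $st$-numbering~\cite{LEC}.

The difficulty is to force edges far away from the outer face, where every vertex has degree at least four. We build the graph from the outside to the inside, and call the boundary of the remaining hole the \emph{front}. Most vertices of the front have already received both of their cycle edges. A new vertex may therefore be joined to as many of them as connectivity requires, and still have only two usable neighbors. Forcing the edges to these two neighbors exhausts a further vertex, which replaces the one that has just left the front. In this way, forced paths can be routed through the interior at no loss. Small gadgets then connect their ends in one of two ways, and these gadgets interact only through the requirement that the result is a single cycle.

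\section{Preliminaries}\label{sec:preliminaries}
Graphs are finite and simple unless stated otherwise. The \emph{length} of a path or cycle is its number of edges. A \emph{separator} of $G$ is a vertex set whose deletion disconnects $G$. We use the well-known fact that every inclusion-wise minimal separator of a maximal planar graph induces a cycle.

\begin{lemma}\label{lem:tight}
Let $S\subseteq V(G)$ be such that $|S|\geq 2$ and $G-S$ has exactly $|S|$ components, and let $H$ be a Hamiltonian cycle of $G$. Then $H$ has no edge inside $S$. Moreover, $H$ meets every component of $G-S$ in a single path and joins this path to two different vertices of $S$.
\end{lemma}
\begin{proof}
Each component is joined to $S$ by at least two edges of $H$, and the vertices of $S$ have total degree $2|S|$ in $H$. Hence each component is joined to $S$ by exactly two edges of $H$, and $H$ has no further edge at $S$. If these two edges had the same end in $S$, $H$ would miss the other vertices of $S$.
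\end{proof}

We call this pair of vertices of $S$ the \emph{link} of the component in $H$. Regarded as edges, the links form one cycle through all of $S$.

Let $A$ be a connected plane graph in which all degrees are even. An \emph{A-trail} of $A$ is a closed Euler trail in which successive edges are always neighbors in the cyclic order around the vertex between them. If $e_1,\dots,e_{2k}$ are the edges around a vertex $v$, the \emph{pairings} at $v$ are
\[
\bigl\{\{e_1,e_2\},\dots,\{e_{2k-1},e_{2k}\}\bigr\}
\quad\text{and}\quad
\bigl\{\{e_2,e_3\},\dots,\{e_{2k},e_1\}\bigr\}.
\]
Choosing a pairing at every vertex partitions $E(A)$ into closed trails, and $A$ has an A-trail if and only if some choice gives just one trail.

\begin{theorem}[Andersen and Fleischner~\cite{AF}]\label{thm:AF}
It is NP-complete to decide whether a simple 3-connected plane Eulerian graph has an A-trail.
\end{theorem}

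From now on, let $A$ be obtained from an instance of Theorem~\ref{thm:AF} by subdividing one edge, which does not affect the existence of an A-trail. Let $n:=|V(A)|$ and $m:=|E(A)|\geq 5$. The subdivision vertex has degree two and all other degrees are at least four. As $A$ is 2-connected, we can compute an $st$-numbering $v_1,\dots,v_n$ in which $v_n$ is the subdivision vertex~\cite{LEC,ET}. Then $\{v_1,\dots,v_i\}$ and $\{v_{i+1},\dots,v_n\}$ induce connected graphs for all $1\leq i<n$.

\begin{lemma}\label{lem:sweep}
One can compute in polynomial time cyclic orders $\sigma_0,\dots,\sigma_{n-1}$, where $\sigma_i$ orders the edges between $\{v_1,\dots,v_i\}$ and $\{v_{i+1},\dots,v_n\}$, such that the following holds for $1\leq i<n$. The edges at $v_i$ can be listed counterclockwise as $e_1,\dots,e_a,f_1,\dots,f_b$ with $b\geq1$ such that $e_1,\dots,e_a$ are consecutive in $\sigma_{i-1}$, and replacing them with $f_b,\dots,f_1$ gives $\sigma_i$.
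\end{lemma}
\begin{proof}
Contract $v_2,v_3,\dots$ one by one into $v_1$, keeping parallel edges and deleting loops. Let $\sigma_i$ be the clockwise order of the edges at the vertex $x$ that represents $v_1,\dots,v_i$, and let $\sigma_0$ be empty. For $i=1$, the claim holds with $a=0$.

For $i\geq2$, consider the plane multigraph just before $v_i$ is contracted. The $a\geq 1$ edges between $x$ and $v_i$ divide the plane into $a$ regions. The connected graph on $v_{i+1},\dots,v_n$ lies in one of them, and so do all other edges at $x$ and at $v_i$. Hence the $a$ edges can be named $e_1,\dots,e_a$ such that they are consecutive in clockwise order at $x$ and in counterclockwise order at $v_i$. The contraction replaces them with the remaining edges of $v_i$ in clockwise order. There is at least one such edge, since $v_i,\dots,v_n$ induce a connected graph.
\end{proof}

\section{The Reduction}\label{sec:reduction}
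We first define three operations and check that they create no separating triangles. We then combine them to a graph $G$ and determine all Hamiltonian cycles of $G$.

\subsection{Three Operations on the Front}
A \emph{stage} of the construction is a plane graph together with
\begin{itemize}
\item an inner face, the \emph{hole}, which is bounded by a cycle $F$, the \emph{front},
\item a vertex set $S\supseteq V(F)$, and
\item a partition of $V(F)$ into \emph{tips} and \emph{pegs}.
\end{itemize}
A \emph{gap} is the possibly empty set of pegs between two tips that are consecutive on $F$. A \emph{piece} is a component of the graph minus $S$. We will see in Section~\ref{sec:cycles} that a tip still lacks one of its two cycle edges, whereas a peg has both.

Let $L:=6m$. The \emph{initial stage} consists of a cycle $C=c_1c_2\dots c_L$ and of vertices $x_1,\dots,x_{L-1}$ outside $C$, where $x_i$ is adjacent to $c_i$ and $c_{i+1}$. We call $x_i$ an \emph{ear}. The hole is the interior of $C$, $S=V(C)$, and the tips are $c_1$ and $c_L$.

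Let $P$ be a subpath of $F$. To \emph{attach a cell} at $P$, we draw a new path $Q$ in the hole between the ends of $P$ and add the inner vertices of $Q$ to $S$. The \emph{cell} is the part of the hole bounded by $P\cup Q$, and the new front is obtained from $F$ by replacing $P$ with $Q$. Then we put a new piece into the cell. Unless stated otherwise, this piece is a single vertex that is adjacent to all vertices of $P\cup Q$. Our operations are the following (see Figure~\ref{fig:operations}).

\begin{description}
\item[Shift.] Let $P=t\,h\,h'$, where $t$ is a tip and $h,h'$ are pegs. Attach a cell with $Q=t\,t'\,h'$. The new vertex $t'$ is a tip, and $t$ becomes a peg.

\item[Opening.] Let $P=h\,h'\,h''$ consist of three pegs. Attach a cell with $Q=h\,t\,t'\,h''$. The new vertices $t$ and $t'$ are tips.

\item[Closing.] Let $s_1,p_1,s_2,p_2,\dots,s_k,p_k$ be consecutive tips, where $k\geq2$. Assume that each of the $2k-1$ gaps between them has exactly one peg and that the gap before $s_1$ has at least four. Let $h$ be the peg next to $s_1$ in the latter gap, and let $h'$ be the peg between $s_k$ and $p_k$.

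For $i=1,\dots,k-1$, attach a cell at the path from $s_i$ via $p_i$ to $s_{i+1}$, where $Q$ is the edge $s_is_{i+1}$. Then attach a $k$th cell at $P=h\,s_1s_2\dots s_k\,h'\,p_k$, where $Q$ is the edge $hp_k$. The piece in this last cell is a \emph{diamond}, that is, a cycle $d_1d_2d_3d_4$ with the chord $d_2d_4$. We join
\[
d_1 \text{ to } h,s_1;\qquad
d_2 \text{ to } s_1,\dots,s_k;\qquad
d_3 \text{ to } s_k,h';\qquad
d_4 \text{ to } h',p_k,h.
\]
Of the $2k$ tips, only $p_k$ remains on the front, and it becomes a peg.
\end{description}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95,
  peg/.style={circle,draw,fill=black,inner sep=1.5pt},
  tip/.style={circle,draw,fill=white,inner sep=2pt},
  pc/.style={rectangle,draw,fill=gray!50,inner sep=2pt},
  every label/.style={font=\small,inner sep=1.5pt}]
\begin{scope}
\node[tip,label=below:$t$] (a) at (0,0) {};
\node[peg,label=below:$h$] (b) at (1,0) {};
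\node[peg,label=below:$h'$] (c) at (2,0) {};
\node[tip,label=above:$t'$] (d) at (1,1.6) {};
\node[pc] (z) at (1,0.6) {};
\draw[thick] (a)--(b)--(c)--(d)--(a);
\foreach \v in {a,b,c,d} {\draw[gray] (z)--(\v);}
\end{scope}
\begin{scope}[xshift=3.4cm]
\node[peg,label=below:$h$] (a) at (0,0) {};
\node[peg,label=below:$h'$] (b) at (1,0) {};
\node[peg,label=below:$h''$] (c) at (2,0) {};
\node[tip,label=above:$t'$] (d) at (1.6,1.6) {};
\node[tip,label=above:$t$] (e) at (0.4,1.6) {};
\node[pc] (z) at (1,0.75) {};
\draw[thick] (a)--(b)--(c)--(d)--(e)--(a);
\foreach \v in {a,b,c,d,e} {\draw[gray] (z)--(\v);}
\end{scope}
\begin{scope}[xshift=7cm]
\node[peg,label=below:$h$] (h) at (0,0) {};
\node[tip,label=below left:$s_1$] (s1) at (1,0) {};
\node[tip,label=below:$s_2$] (s2) at (3,0) {};
\node[tip,label=below right:$s_3$] (s3) at (5,0) {};
\node[peg,label=below:$h'$] (hh) at (6,0) {};
\node[tip,label=below:$p_3$] (p3) at (7,0) {};
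\node[peg] (g1) at (1.4,-0.9) {};
\node[tip,label=below:$p_1$] (p1) at (2,-1.3) {};
\node[peg] (g2) at (2.5,-0.9) {};
\node[peg] (g3) at (3.5,-0.9) {};
\node[tip,label=below:$p_2$] (p2) at (4,-1.3) {};
\node[peg] (g4) at (4.6,-0.9) {};
\node[pc] (z1) at (2,-0.5) {};
\node[pc] (z2) at (4,-0.5) {};
\node[pc] (d1) at (1.4,0.55) {};
\node[pc] (d2) at (3,0.8) {};
\node[pc] (d3) at (4.6,0.55) {};
\node[pc] (d4) at (3,1.9) {};
\draw[thick] (h)--(s1)--(s2)--(s3)--(hh)--(p3);
\draw[thick] (s1)--(g1)--(p1)--(g2)--(s2)--(g3)--(p2)--(g4)--(s3);
\draw[thick] (h) .. controls (1,3.1) and (6,3.1) .. (p3);
\foreach \v in {s1,g1,p1,g2,s2} {\draw[gray] (z1)--(\v);}
\foreach \v in {s2,g3,p2,g4,s3} {\draw[gray] (z2)--(\v);}
\foreach \v in {h,s1,d2,d4} {\draw[gray] (d1)--(\v);}
\foreach \v in {s1,s2,s3,d3,d4} {\draw[gray] (d2)--(\v);}
\foreach \v in {s3,hh,d4} {\draw[gray] (d3)--(\v);}
\foreach \v in {hh,p3,h} {\draw[gray] (d4)--(\v);}
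\end{scope}
\end{tikzpicture}
\caption{A shift, an opening and a closing with $k=3$; the hole is at the top. Old and new tips are white, pegs are black, and the vertices of the pieces are squares. In the diamond, $d_1$ is left, $d_2$ at the bottom, $d_3$ right and $d_4$ at the top.}
\label{fig:operations}
\end{figure}

\begin{lemma}\label{lem:triangles}
Consider a stage that is obtained from the initial stage by these operations, each applied to a front of length at least five. Then the graph is simple, the front is an induced cycle of length at least four, every inner face except for the hole is a triangle, and every triangle bounds a face.
\end{lemma}
\begin{proof}
Call a vertex $t$ of $F$ \emph{fresh} if it has exactly one neighbor $y$ outside $F$, and every neighbor of $y$ on $F$ has distance at most two from $t$ in $F$. We prove by induction on the number of cells that the claim holds and that every tip is fresh until it occurs in the path $P$ of a cell. Both statements are true for the initial stage.

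Consider the next cell and let $u$ and $w$ be the ends of $P$. In every operation, $P$ has length at least two and the other $u$-$w$-path in $F$ has length at least three. As $F$ is induced, $u$ and $w$ are not adjacent. Hence, adding $Q$ keeps the graph simple, and it creates no triangle if $Q$ has an inner vertex.

If $Q$ is an edge, the cell belongs to a closing. Then $P$ has length at least four, and one of its ends, namely $s_{i+1}$ or $p_k$, is still fresh. So $u$ and $w$ have distance at least three in $F$. They have no common neighbor on $F$ because $F$ is induced, and none outside $F$ because one of them is fresh. Again, $Q$ creates no triangle. In all cases, $P\cup Q$ and the new front are induced cycles of length at least four.

The piece divides the cell into triangular faces. If it is a single vertex, each triangle through it contains an edge of the induced cycle $P\cup Q$ and thus bounds a face. Suppose the piece is a diamond. The neighborhoods of $d_1,\dots,d_4$ divide $P\cup Q$ into four consecutive paths of positive length. A triangle with exactly one vertex $d_j$ of the diamond therefore contains an edge of the path of $d_j$. A triangle with exactly two vertices of the diamond consists of $d_j$, $d_{j+1}$ (indices modulo four) and the common end of their paths, since the paths of $d_2$ and $d_4$ are disjoint. All these triangles bound faces, and so do the two triangles of the diamond.

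New tips are fresh by the definitions of shifts and openings. Finally, let $t\notin V(P)$ be fresh and let $y$ be its neighbor outside $F$. Neither $t$ nor $y$ gains a neighbor, and the two neighbors of $t$ on $F$ stay on the front. Every other neighbor $z\neq t$ of $y$ on the new front is adjacent to one of these two. As the new front is induced, $z$ has distance at most two from $t$ in it. So $t$ stays fresh.
\end{proof}

A shift keeps the cyclic order of the tips if we regard $t'$ as the successor of $t$. Its only effect on the sizes of the gaps is that a gap with at least two pegs passes one peg to a neighboring gap of our choice.

\begin{lemma}\label{lem:balance}
Consider a stage with $\tau\geq2$ tips and $\pi>\tau$ pegs, and fix one gap. Then $O(\pi\tau)$ shifts suffice to leave exactly one peg in every other gap.
\end{lemma}
\begin{proof}
A non-empty gap that receives a peg can pass it on. As $\pi>\tau$, some gap has at least two pegs. While there is an empty gap, we pass a peg from a gap with at least two pegs around the front until it arrives at the first empty one. Afterwards, we pass all surplus pegs to the fixed gap in the same way. This makes at most $\tau+\pi$ journeys of at most $\tau$ shifts each.
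\end{proof}

\subsection{Construction of \texorpdfstring{$G$}{G}}\label{sec:construction}
We label the tips with edges of $A$; in a shift, $t'$ inherits the label of $t$. Starting from the initial stage, we apply one shift at $c_1c_2c_3$ and one at $c_Lc_{L-1}c_{L-2}$. Let $t_1,t_2$ be the two new tips and let $z_1,z_2$ be the corresponding pieces.

Now we process $v_1,\dots,v_{n-1}$ such that, after $v_i$, the labels of the tips appear in the cyclic order $\sigma_i$. Let $e_1,\dots,e_a,f_1,\dots,f_b$ be the edges at $v_i$ as in Lemma~\ref{lem:sweep}.
\begin{enumerate}
\item Apply an opening in the gap that follows the tip labeled $e_a$, and label both new tips with $f_1$. For $i=1$, skip this opening and label $t_1$ and $t_2$ with $f_1$.
\item For $j=2,\dots,b$, apply an opening in a gap between the two tips labeled $f_{j-1}$, and label both new tips with $f_j$.
\item Now there are consecutive tips with the labels $e_1,\dots,e_a,f_1,\dots,f_b,f_b,\dots,f_1$. Apply a closing to the first $a+b=\deg(v_i)$ of them. We call it the \emph{closing of $v_i$}.
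\end{enumerate}
By Lemma~\ref{lem:sweep}, the remaining labels appear in the order $\sigma_i$.

Before every opening and every closing, we use Lemma~\ref{lem:balance} to collect all surplus pegs in the gap of the opening, or in the gap before $s_1$, respectively. We check that there are enough pegs. Initially, there are $6m-2$. Shifts keep this number, an opening decreases it by one, and the closing of $v_i$ decreases it by less than $\deg(v_i)$. There are fewer than $m$ openings, so at least $3m-2$ pegs remain at all times. There are at most $2m$ tips. Hence Lemma~\ref{lem:balance} applies, and the large gap receives at least $(3m-2)-(2m-1)=m-1\geq4$ pegs. Thus all operations can be carried out.

After $v_{n-1}$, two tips are left, and their labels are the two edges at $v_n$. We fill the hole with a \emph{final piece}, which is a single vertex adjacent to the whole front. Let $G$ be the resulting graph.

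\begin{lemma}\label{lem:G}
$G$ is an NST-triangulation on $O(m^3)$ vertices and can be computed in polynomial time. Moreover, $G-S$ has exactly $|S|$ components.
\end{lemma}
\begin{proof}
The last front is an induced cycle of length at least four by Lemma~\ref{lem:triangles}, so the final piece creates only facial triangles. All faces of $G$ are bounded by cycles, so $G$ is 2-connected and hence an NST-triangulation. There are $O(m)$ openings and closings, each preceded by $O(m^2)$ shifts.

In every stage, $|S|$ exceeds the number of pieces by half the number of tips. Indeed, this holds initially. A shift adds one piece and one vertex to $S$. An opening adds one piece and two vertices to $S$, both of which are tips. A closing adds $k$ pieces and removes $2k$ tips. In the last stage, the excess is thus one, and the final piece cancels it.
\end{proof}

\subsection{The Hamiltonian Cycles of \texorpdfstring{$G$}{G}}\label{sec:cycles}
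We say that an assignment of a pair of vertices of $S$ to every piece is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(i)] The ear $x_i$ receives $\{c_i,c_{i+1}\}$.
\item[(ii)] The piece of a shift or of an opening receives $\{t,t'\}$.
\item[(iii)] In a closing, either the $i$th piece receives $\{s_i,p_i\}$ for all $i$, or the $i$th piece receives $\{p_i,s_{i+1}\}$ for all $i$, where $s_{k+1}:=s_1$.
\item[(iv)] The final piece receives the last two tips.
\end{enumerate}

\begin{lemma}\label{lem:links}
$G$ is Hamiltonian if and only if the pairs of some admissible assignment form a single cycle through all of $S$.
\end{lemma}
\begin{proof}
Let $H$ be a Hamiltonian cycle of $G$. By Lemmas~\ref{lem:tight} and~\ref{lem:G}, every piece has a link, and the links form a cycle through $S$. We show that the links are admissible. To this end, we follow the construction and maintain this invariant:
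\begin{quote}
Among the links of the pieces of the current stage, every tip lies in exactly one, and every other vertex of the current set $S$ lies in exactly two.
\end{quote}
In particular, a peg cannot lie in the link of any later piece. Ears have degree two, which gives (i) and the invariant for the initial stage. The piece of a shift or an opening is adjacent only to $t$, $t'$ and pegs. This gives (ii) and preserves the invariant.

Consider a closing. The links of its $k$ pieces contain only vertices among $s_1,p_1,\dots,s_k,p_k$, and each of these has room for just one more link. Hence the $k$ links partition these $2k$ tips, which preserves the invariant. As $p_i$ lies only on the $i$th cell of the closing, it belongs to the $i$th link.

The only neighbor of $p_k$ in the diamond is $d_4$, so $H$ meets the diamond in a spanning path that starts at $d_4$. This path cannot end at $d_2$, because $d_1$ and $d_3$ are not adjacent. It therefore ends at $d_1$ or $d_3$, and the $k$th link is $\{p_k,s_1\}$ or $\{p_k,s_k\}$. For $i<k$, the $i$th link is $\{s_i,p_i\}$ or $\{p_i,s_{i+1}\}$. If the $k$th link contains $s_1$, the first link must contain $s_2$, the second $s_3$, and so on. If it contains $s_k$, the link before it must contain $s_{k-1}$, and so on downwards. This gives (iii). The invariant for the last stage gives (iv).

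Conversely, let the pairs of an admissible assignment form a cycle through $S$. For every piece, $G$ has a path between the two assigned vertices whose inner vertices are exactly those of the piece. This is clear for single vertices, and for a diamond we take $p_kd_4d_3d_2d_1s_1$ or $p_kd_4d_1d_2d_3s_k$. The union of these paths is a Hamiltonian cycle of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The problem is clearly in NP. By Theorem~\ref{thm:AF} and Lemma~\ref{lem:G}, it suffices to show that $G$ is Hamiltonian if and only if $A$ has an A-trail.

The pairs in (i) and (ii) are the same in all admissible assignments. Those of the ears form a path, each opening starts a new path, and each shift extends a path at one of its ends. So these pairs form disjoint paths that cover $S$, one path $R_e$ for every label $e\in E(A)$. If $e=v_iv_j$ with $i<j$, one end of $R_e$ is a tip of the closing of $v_i$. The other end is a tip of the closing of $v_j$ if $j<n$, and one of the last two tips if $j=n$.

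The labels of $s_1,p_1,\dots,s_k,p_k$ in the closing of $v_i$ are the edges at $v_i$ in their cyclic order. Hence the two alternatives in (iii) connect the paths $R_e$ exactly as the two pairings at $v_i$ connect the edges $e$. Likewise, (iv) corresponds to the unique pairing at $v_n$. Admissible assignments thus correspond to choices of pairings, and the cycles formed by an assignment correspond to the closed trails of the choice. By Lemma~\ref{lem:links}, $G$ is Hamiltonian if and only if some choice gives a single closed trail. \qed

\section{Prescribed Edges in 4-Connected Graphs}\label{sec:edges}
In this section, we prove Theorem~\ref{thm:edges}. All three problems are in NP, and we reduce Hamiltonicity of the graph $G$ of Section~\ref{sec:construction} to each of them.

Let $u_1u_2\dots u_\ell$ be the outer cycle of $G$, numbered such that $u_1$ is an ear; indices are taken modulo $\ell$. We obtain $G'$ from $G$ by surrounding it with a new cycle $y_1y_2\dots y_\ell$ and joining every $y_i$ to $u_i$ and $u_{i+1}$. We obtain $G^+$ from $G'$ by adding a vertex $w$ adjacent to all $y_i$. Every $y_i$ has degree four in $G'$. We obtain the plane graph $G''$ from $G'$ by replacing every $y_i$ with a wheel $W_i$, which consists of a center and a rim of length four, such that each rim vertex takes over one edge of $y_i$.

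\begin{lemma}\label{lem:four}
The graphs $G^+$, $G'$ and $G''$ are 4-connected, and $G^+$ is maximal planar.
\end{lemma}
\begin{proof}
The triangles of $G^+$ that are not in $G$ are $wy_iy_{i+1}$, $y_iu_iu_{i+1}$ and $y_{i-1}y_iu_i$. These are exactly the faces of $G^+$ outside $G$. So $G^+$ is maximal planar and has no separating triangle, which makes it 4-connected.

Suppose that $G'$ has a separator $Z$ with $|Z|\leq3$. Then $Z\cup\{w\}$ is a minimal separator of $G^+$ of size four, and so it induces a cycle $w\,y_i\,v\,y_j$. As $v$ is not adjacent to $w$, it is a vertex of $G$. But two vertices $y_i,y_j$ with a common neighbor in $G$ are adjacent, so this cycle is not induced, a contradiction.

For $G''$, it suffices to show that replacing one vertex $y$ of degree four in a 4-connected graph $D$ with a wheel $W$ preserves 4-connectivity. Let $Z$ be a set of at most three vertices of the new graph. If $Z$ avoids $W$, it is not a separator, since $D-Z$ is connected. Otherwise, $D-y-Z$ is connected, and we show that every component of $W-Z$ has a neighbor in it. If $W-Z$ is connected, this holds because $Z$ avoids one of the four disjoint edges that leave $W$. If not, $Z$ consists of the center and two opposite rim vertices, and the two other rim vertices keep their outside neighbors.
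\end{proof}

\begin{lemma}\label{lem:path}
$G$ is Hamiltonian if and only if $G'$ has a Hamiltonian cycle through the path $y_1y_2\dots y_\ell$. The same holds for $G^+$ and the path $y_1wy_2y_3\dots y_\ell$.
\end{lemma}
\begin{proof}
Let $P$ be the given path. A Hamiltonian cycle of $G$ contains the edge $u_1u_2$, as $u_1$ has degree two. Replacing this edge with $u_1y_\ell$, $P$ and $y_1u_2$ gives the desired cycle.

Conversely, let $H$ be a Hamiltonian cycle through $P$ and let $X:=V(P)\cup\{u_1\}$. Every edge of $H$ that leaves $X$ starts at $y_1$, $y_\ell$ or $u_1$, and thus ends at $u_2$ or $u_\ell$. Hence $H-\{u_2,u_\ell\}$ consists of two paths, one of which has vertex set $X$. Replacing this path with the vertex $u_1$ gives a Hamiltonian cycle of $G$.
\end{proof}

Let $M$ be the set of the $\ell$ edges of $G''$ that join consecutive wheels. This is a matching on the outer face of $G''$.

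\begin{lemma}\label{lem:matching}
$G$ is Hamiltonian if and only if $G''$ has a Hamiltonian cycle through $M$.
\end{lemma}
\begin{proof}
Given a Hamiltonian cycle of $G$, we replace its edge $u_1u_2$ with the following path. It enters $W_1$ from $u_1$, passes the center and leaves towards $W_\ell$. It then traverses $W_\ell,W_{\ell-1},\dots,W_2$ on spanning paths, which exist between any two rim vertices of a wheel. Finally, it passes the two remaining rim vertices of $W_1$, which are adjacent, and leaves towards $u_2$. The resulting cycle is Hamiltonian and contains $M$.

Conversely, let $H$ be a Hamiltonian cycle of $G''$ through $M$. Of the four edges that leave a wheel, $H$ contains an even number, and two of them are in $M$. So if $H$ joins an ear to a wheel, it also joins this wheel to the cycle $C$. Every wheel is adjacent to at most one ear. Hence the $2(L-1)$ edges of $H$ at the ears give rise to $2(L-1)$ different edges of $H$ that join $C$ to ears or wheels.

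The only neighbor of $z_j$ outside $C$ is $t_j$, so $H$ joins each of $z_1$ and $z_2$ to $C$ at least once. The vertices of $C$ have total degree $2L$ in $H$. It follows that $H$ has no further edge at $C$ and that it contains $z_1t_1$ and $z_2t_2$. These are therefore the only edges of $H$ that leave the set $Y$ formed by the wheels, the ears, $V(C)$, $z_1$ and $z_2$. So $H$ meets $Y$ in a single path from $z_1$ to $z_2$. Replacing it with $z_1c_1x_1c_2x_2\dots x_{L-1}c_Lz_2$ gives a Hamiltonian cycle of $G$.
\end{proof}

Lemmas~\ref{lem:four} and~\ref{lem:path} prove parts (a) and (c) of Theorem~\ref{thm:edges}, and Lemmas~\ref{lem:four} and~\ref{lem:matching} prove part (b).

The Three Edge Lemma is usually stated for \emph{Tutte cycles}. These are the cycles $H$ of a plane graph $D$ for which every component of $D-V(H)$ has at most three neighbors on $H$, and at most two if it meets the outer face. In a 4-connected graph, the Tutte cycles of length at least four are exactly the Hamiltonian cycles. We conclude with the following consequence.

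\begin{corollary}
It is NP-complete to decide whether a 2-connected plane graph has a Tutte cycle through a given set of edges of its outer face.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AF} L.~D. Andersen and H.~Fleischner. The NP-completeness of finding A-trails in Eulerian graphs and of finding spanning trees in hypergraphs. \emph{Discrete Appl. Math.}, 59:203--214, 1995.

\bibitem{Arkin} E.~M. Arkin, S.~P. Fekete, K.~Islam, H.~Meijer, J.~S.~B. Mitchell, Y.~N\'u\~nez-Rodr\'iguez, V.~Polishchuk, D.~Rappaport, and H.~Xiao. Not being (super)thin or solid is hard: A study of grid Hamiltonicity. \emph{Comput. Geom.}, 42:582--605, 2009.

\bibitem{AKS} T.~Asano, S.~Kikuchi, and N.~Saito. A linear algorithm for finding Hamiltonian cycles in 4-connected maximal planar graphs. \emph{Discrete Appl. Math.}, 7:1--15, 1984.

\bibitem{BM} S.~W. Bent and U.~Manber. On non-intersecting Eulerian circuits. \emph{Discrete Appl. Math.}, 18:87--94, 1987.

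\bibitem{CN} N.~Chiba and T.~Nishizeki. The Hamiltonian cycle problem is linear-time solvable for 4-connected planar graphs. \emph{J. Algorithms}, 10:187--211, 1989.

\bibitem{Chvatal} V.~Chv\'atal. Tough graphs and Hamiltonian circuits. \emph{Discrete Math.}, 5:215--228, 1973.

\bibitem{Dillencourt90} M.~B. Dillencourt. Hamiltonian cycles in planar triangulations with no separating triangles. \emph{J. Graph Theory}, 14:31--49, 1990.

\bibitem{Dillencourt96} M.~B. Dillencourt. Finding Hamiltonian cycles in Delaunay triangulations is NP-complete. \emph{Discrete Appl. Math.}, 64:207--217, 1996.

\bibitem{ET} S.~Even and R.~E. Tarjan. Computing an $st$-numbering. \emph{Theoret. Comput. Sci.}, 2:339--344, 1976.

\bibitem{GJT} M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan. The planar Hamiltonian circuit problem is NP-complete. \emph{SIAM J. Comput.}, 5:704--714, 1976.

\bibitem{LEC} A.~Lempel, S.~Even, and I.~Cederbaum. An algorithm for planarity testing of graphs. In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.

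\bibitem{Sanders} D.~P. Sanders. On Hamilton cycles in certain planar graphs. \emph{J. Graph Theory}, 21:43--50, 1996.

\bibitem{TY} R.~Thomas and X.~Yu. 4-connected projective-planar graphs are Hamiltonian. \emph{J. Combin. Theory Ser. B}, 62:114--132, 1994.

\bibitem{Tutte} W.~T. Tutte. A theorem on planar graphs. \emph{Trans. Amer. Math. Soc.}, 82:99--116, 1956.

\bibitem{UL} C.~Umans and W.~Lenhart. Hamiltonian cycles in solid grid graphs. In \emph{Proc. 38th FOCS}, pages 496--505, 1997.

\bibitem{Whitney} H.~Whitney. A theorem on graphs. \emph{Ann. of Math.}, 32:378--390, 1931.

\bibitem{WY} M.~C. Wigal and X.~Yu. On Tutte cycles containing three prescribed edges. arXiv:2106.09617, 2021.

\bibitem{Wigderson} A.~Wigderson. The complexity of the Hamiltonian circuit problem for maximal planar graphs. Technical Report 298, EECS Department, Princeton University, 1982.
\end{thebibliography}

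\end{document}
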